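# Exact Berry–Esseen asymptotics and local Edgeworth expansions for the zeros of random trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Su and Wang proved that the standardized zero count of a Gaussian trigonometric polynomial of degree $N$ is within Wasserstein distance $O(N^{-1/2}\log^2N)$ of the normal law. They left open whether the logarithms are needed. We remove them and find the limit of $\sqrt N$ times the distance, for both the Wasserstein and the Kolmogorov metric. These limits follow from an asymptotic expansion, to every order, of the probability of having exactly $k$ zeros. We also prove normal tail asymptotics in a polynomial range. The results cover the full circle, mesoscopic arcs and the sinc process as well.

## 1. Introduction

Let $a_n,b_n$ be independent standard Gaussians, and set
$$
Y(t)=\frac1{\sqrt N}\sum_{n=1}^N\Big(a_n\sin\frac{nt}N+b_n\cos\frac{nt}N\Big).
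$$
Let $Z$ be the number of zeros of $Y$ in $[0,T)$. We let $T\to\infty$ in either of two settings.

* **Arc:** $T\le \ell N$, where $\ell<2\pi$ is fixed. We allow $N=\infty$, meaning that $Y$ is the stationary Gaussian process with covariance $\sin t/t$. Put $h=1$.
* **Circle:** $T=2\pi N$. Here $Z$ is almost surely even. Put $h=2$.

Write $\mu,\sigma^2,\kappa_j$ for the mean, variance and cumulants of $Z$, and let $W=(Z-\mu)/\sigma$. Let $G$ be standard normal, with density $\varphi$ and distribution function $\Phi$. The Wasserstein-1 and Kolmogorov distances are denoted by $d_{\rm W}$ and $d_{\rm K}$.

### Previous results

Granville and Wigman [GW] and Azaïs and León [AL] proved the variance asymptotics and the central limit theorem. A theorem of Gass [Ga], recalled in Section 2, gives
$$
\kappa_j/T\longrightarrow\gamma_j\quad\text{for each fixed }j\ge2,\qquad \gamma_2>0. \tag{1}
$$
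The best previous rate is due to Huang, Su and Wang [HSW]. For $T=\pi N$ they prove
$$
cN^{-1/2}\le d_{\rm W}(W,G)\le CN^{-1/2}(\log N)^2 .
$$
The usual comparison of metrics turns this into $d_{\rm K}=O(N^{-1/4}\log N)$. For Weyl polynomials, whose correlations decay much faster, Wang, Lu and Liu [WLL] prove a Kolmogorov bound that also loses a logarithm. I know of no earlier local limit theorem for $Z$.

### New results

**Theorem 1 (exact rates).** Let $\beta=\gamma_3/(6\gamma_2)$, and let $U$ be uniform on $[-\frac12,\frac12]$ and independent of $G$. In both settings, as $T\to\infty$ and uniformly in $N$,
$$
\sqrt T\,d_{\rm W}(W,G)\to\frac{\mathbb E|hU+\beta(1-G^2)|}{\sqrt{\gamma_2}},
\qquad
\sqrt T\,d_{\rm K}(W,G)\to\frac{h/2+|\beta|}{\sqrt{2\pi\gamma_2}} .
$$
Both limits are positive and finite. In particular, in the setting of [HSW], each distance is asymptotic to a constant times $N^{-1/2}$.

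The constants have the form found by Esseen [Es] for sums of independent lattice variables.

For the local expansion, let $\lambda_j=\kappa((-1)^Z,Z,\dots,Z)$ be the joint cumulant with $j$ copies of $Z$, so that $\lambda_0=\mathbb E(-1)^Z$. Define polynomials $p_j,q_j$ by the formal series
$$
\sum_{j\ge0}p_j(w)z^j=\exp\Big(\sum_{j\ge1}\frac{\kappa_{j+2}\,w^{j+2}z^j}{(j+2)!\,\sigma^2}\Big),
\qquad
\sum_{j\ge0}q_j(w)z^j=\sum_{j\ge0}\frac{\lambda_j(wz)^j}{j!}\cdot\sum_{j\ge0}p_j(w)z^j .
$$
Obtain $\hat p_j(x)$ and $\hat q_j(x)$ by replacing each power $w^n$ by the probabilists' Hermite polynomial $H_n(x)$. Put $x_k=(k-\mu)/\sigma$.

**Theorem 2 (local expansion to all orders).** For all integers $r,s\ge0$ and all large $T$,
$$
\sup_{k\in\mathbb Z}\,(1+|x_k|)^s\Big|\sigma\mathbb P(Z=k)-\varphi(x_k)\sum_{j=0}^r\frac{\hat p_j(x_k)+(-1)^k\hat q_j(x_k)}{\sigma^{j}}\Big|
\le C_{r,s}T^{-(r+1)/2}.
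$$
On the circle, $q_j=p_j$. On an arc, $|\lambda_j|\le C_jT^{-1}(\log T)^{C_j}$.

Taking $r=1$ and $s=4$ gives, for $k\in h\mathbb Z$,
$$
\mathbb P(Z=k)=\frac h\sigma\varphi(x_k)\Big(1+\frac{\kappa_3}{6\sigma^3}H_3(x_k)\Big)+O\Big(\frac{(\log T)^C}{T^{3/2}(1+|x_k|)^{4}}\Big). \tag{2}
$$

**Theorem 3 (cumulants and tails).** For large $T$ and all $m\ge2$,
$$
|\kappa_m|\le (m!)^{12}\,T\,(C\log T)^{7m},
$$
with $C$ independent of $m$. Consequently $\mathbb P(\pm W\ge x)/(1-\Phi(x))\to1$, uniformly for $0\le x\le T^{1/140}$.

The exponents in Theorem 3 are not optimized.

### Method

We expand the characteristic function to arbitrary order, allowing logarithmic losses in the remainder. The coefficients are the true cumulants, which satisfy (1), so these losses do not affect the main terms.

The expansion uses the iterated Gamma operators of Nourdin and Peccati [NP]; see [TY] for their use with smooth functionals. Zero counts are discontinuous, but we show that the operators can still be iterated in $L^p$ with $p$ close to $1$. This develops the idea in [HSW] of estimating first moments of local kernels. It requires a many-point version of their projection estimate, proved in Section 3.

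The remaining frequencies are handled by a reflection argument. We combine it with the stability and concentration method of Nazarov and Sodin [NS], which was applied to trigonometric polynomials in [NZ].

## 2. Preliminaries

Throughout, $T$ is large. Constants may depend on $\ell$, but never on $N$, $T$ or the parameter $d$ introduced below. Dependence on other orders is indicated or announced. The notation $O(T^{-\infty})$ means $O_A(T^{-A})$ for every $A$. We assume $N<\infty$ until the end of the proof of Theorem 2. Put
$$
|t|_*=\operatorname{dist}(t,2\pi N\mathbb Z),\qquad \chi(t)=(1+|t|_*)^{-1}.
$$
On an arc, $|t|_*\ge c|t|$ for $|t|\le T$.

**Cumulants of fixed order.** We use the following special case of [Ga, Theorem 1.6].

> Let $f_n$ be smooth centered Gaussian processes with stationary covariances $r_n$, defined on intervals (or on circles) of lengths $n\to\infty$. Suppose that, for every $k$, $r_n^{(k)}$ converges locally uniformly to the $k$-th derivative of $\sin t/t$, and $|r_n^{(k)}(s-t)|\le C_k/(1+\operatorname{dist}(s,t))$. Then, for $j\ge2$, the $j$-th cumulant of the number of zeros, divided by $n$, converges to a finite constant $\gamma_j$ that depends only on $j$.

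For $Y$, the convergence is that of Riemann sums, and Abel summation gives the bound $C_k\chi$ [HSW, Lemma 2.1]. Thus (1) holds along every admissible sequence of pairs $(N,T)$ with $T\to\infty$. The positivity of $\gamma_2$ is proved in [GW, AL].

**The Gaussian space.** Let $\Lambda=\{\pm1,\dots,\pm N\}$. Give $\mathbb C^\Lambda$ the inner product $\langle f,g\rangle=\frac1{2N}\sum_{n\in\Lambda}f(n)\overline{g(n)}$, with norm $|\cdot|$. Let $\mathsf H$ be the real subspace on which $f(-n)=\overline{f(n)}$. Put
$$
e_t(n)=e^{int/N},\qquad Y_x(t)=\langle x,e_t\rangle\quad(x\in\mathsf H).
$$
We may take $Y=Y_\xi$, with $\xi$ standard Gaussian in $\mathsf H$. Let $\xi'$ be an independent copy of $\xi$. Since $|e_t^{(k)}|\le1$, and by Parseval's identity, for all $k\ge0$ we have
$$
|Y_x^{(k)}(t)|\le|x|,\qquad \operatorname{Var}Y^{(k)}(t)\le1,\qquad \int_0^{2\pi N}|Y_x^{(k)}|^2\le\pi|x|^2. \tag{3}
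$$

**Stability.** Write $n(f,I)$ for the number of zeros of $f$ in a compact interval $I$, and $\|f\|_{C^k(I)}=\max_{i\le k}\sup_I|f^{(i)}|$. We use the Sobolev inequality $\sup_I g^2\le C\int_I(g^2+g'^2)$, valid for $|I|\ge\frac12$.

Call $f$ *$\delta$-stable on $I$* if $\max(|f|,|f'|)>\delta$ on $I$ and $|f|>\delta$ at both endpoints. In that case
$$
\|g\|_{C^1(I)}\le\delta\quad\Longrightarrow\quad n(f+g,I)=n(f,I). \tag{4}
$$
Indeed, for $0\le s\le1$ the function $f+sg$ has only simple zeros, and none at the endpoints.

**Lemma 4.**

(a) Let $f$ be a smooth centered Gaussian process on $I$, where $|I|\ge\frac12$. Suppose $\operatorname{Var}f\ge v^2>0$ and $\operatorname{Var}f^{(k)}\le1$ for $k\le3$. For $0<\delta<1$, the probability that $f$ is not $\delta$-stable on $I$ is at most $Cv^{-1}|I|\delta^{1/3}$.

(b) If $|I|\le1$, then $\|n(Y,I)\|_r\le Cr$ for all $r\ge1$. Hence $\|Z\|_r\le CrT$.

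*Proof.* (a) By subdividing, assume $|I|\le1$. Put $K=\delta^{-1/6}$. The Sobolev and Markov inequalities give $\mathbb P(\sup_I|f''|>K)\le C\delta^{1/3}$.

Take a $\sqrt\delta$-net of $I$ that contains the endpoints and has $O(\delta^{-1/2})$ points. If $\sup_I|f''|\le K$ and $f$ is not $\delta$-stable, Taylor's formula gives $|f|\le3K\delta$ at some net point. This has probability at most $Cv^{-1}K\delta^{1/2}=Cv^{-1}\delta^{1/3}$.

(b) Fix $t\in I$ and let $M=\max_{|z-t|\le e}|Y(z)|$. The Taylor series and (3) give $\mathbb EM\le e^e$. Jensen's formula gives $e^{n(Y,I)}\le M/|Y(t)|$. Therefore
$$
\mathbb Ee^{n(Y,I)/3}\le(\mathbb EM)^{1/3}\big(\mathbb E|G|^{-1/2}\big)^{2/3}\le C. \qquad\blacksquare
$$

By (a), almost surely all zeros in $[0,T]$ are simple and interior. Hence $(-1)^Z=\operatorname{sgn}Y(0)\operatorname{sgn}Y(T)$.

## 3. Distant jets are almost orthogonal

For an integer $d\ge1$ and a finite set $\mathcal T\subset\mathbb R$, let
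$$
V(\mathcal T)=\operatorname{span}\{e_t^{(a)}:t\in\mathcal T,\ 0\le a<d\}\subset\mathsf H .
$$

**Lemma 5.** Let $\mathcal T,\mathcal T'$ have at most $k$ points each, and let $D=\min\{|t-t'|_*:t\in\mathcal T,\ t'\in\mathcal T'\}$. Then
$$
|\langle f,g\rangle|\le \frac{C(kd)^2}{1+D}\,|f|\,|g|\qquad\big(f\in V(\mathcal T),\ g\in V(\mathcal T')\big).
$$

No separation is assumed within $\mathcal T$ or within $\mathcal T'$.

*Proof.* Put $m=kd$. Since $D\le\pi N$, Cauchy–Schwarz lets us assume that $D\ge1$ and that $m^2/N$ is smaller than any prescribed absolute constant.

Let $E$ be the complex span of the sequences $(n^ae^{int/N})_{n\in\mathbb Z}$, where $a<d$ and $t\in\mathcal T$. The shift $Af(n)=f(n+1)$ is an invertible operator on $E$. Counted with algebraic multiplicity, it has at most $m$ eigenvalues $z_a$, each of the form $e^{it/N}$ with $t\in\mathcal T$. Define $E'$, $A'$ and $z_b'$ in the same way from $\mathcal T'$.

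*Step 1: an endpoint bound.* We prove a discrete form of an inequality going back to Halász and Kós (see [Er]). Let $l=\lfloor N/m\rfloor\ge2$ and
$$
K(\omega)=\Big(\frac{\sin(l\omega/2)}{l\sin(\omega/2)}\Big)^2=\frac1{l^2}\sum_{a,b=1}^l\cos((a-b)\omega).
$$
For $|\omega|\le\pi/l$ we have $1-K\ge c(l\omega)^2$. For $\pi/l\le|\omega|\le\pi$ we have $K\le\min(\frac12,\pi^2(l\omega)^{-2})$. Hence $\int_{-\pi}^\pi\log(1-K)\ge-C/l$.

By the Fejér–Riesz theorem, $1-K(\omega)=|Q(e^{i\omega})|^2$ for a polynomial $Q$ of degree less than $l$ with no zeros in the open unit disc. Then $Q(1)=0$ and $|Q|\le1$ on the unit circle. Jensen's formula gives $|Q(0)|^2\ge e^{-C/l}$. Write
$$
\prod_a\frac{Q(z/z_a)}{Q(0)}=1+\sum_{j=1}^{N-1}c_jz^j .
$$
Parseval's identity gives $\sum|c_j|^2\le e^{Cm/l}-1\le Cm^2/N$. By Cayley–Hamilton, this polynomial annihilates $A$. The same argument applies to $A^{-1}$. So for $f\in E$, $n\in\mathbb Z$ and either choice of sign,
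$$
|f(n)|^2\le\frac{Cm^2}N\sum_{j=1}^{N-1}|f(n\pm j)|^2 .
$$
In particular, restriction to $\Lambda$ is injective on $E$, and
$$
|f(n)|\le Cm|f|\qquad\text{for }n\in\{-N,0,1,N+1\}. \tag{5}
$$
The same holds for $E'$. We now regard $E$ and $E'$ as subspaces of $\mathbb C^\Lambda$. They contain $V(\mathcal T)$ and $V(\mathcal T')$ respectively.

*Step 2: the shifts are almost diagonal.* Shifting two sequences $f,g$ changes $\langle f,g\rangle$ by
$$
\frac1{2N}\big[(f\bar g)(N+1)-(f\bar g)(1)+(f\bar g)(0)-(f\bar g)(-N)\big].
$$
Let $\Pi:E\to E'$ be the restriction of the orthogonal projection onto $E'$. The four terms above are rank-one forms, so (5) gives the Hilbert–Schmidt bounds
$$
\|A^*A-I\|_{\rm HS},\quad \|A'^*A'-I\|_{\rm HS},\quad \|A'^*\Pi A-\Pi\|_{\rm HS}\ \le\ \epsilon:=Cm^2/N\le\tfrac12 .
$$
In particular, $A$, $A'$ and their inverses have operator norm at most $2$.

Choose an orthonormal basis of $E$ in which $A$ is upper triangular, and let $A_0$ be its diagonal part. Since $A^{-1}$ is also upper triangular, the strictly lower triangular part of $A^*$ equals that of
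$$
A^*-A^{-1}=(A^*A-I)A^{-1}.
$$
Hence $\|A-A_0\|_{\rm HS}\le2\epsilon$. Likewise $\|A'-A_0'\|_{\rm HS}\le2\epsilon$.

It follows that $\|A_0'^*\Pi A_0-\Pi\|_{\rm HS}\le7\epsilon$. This matrix has entries $(\overline{z_b'}z_a-1)\Pi_{ba}$, and $|\overline{z_b'}z_a-1|\ge 2D/(\pi N)$. Therefore $\|\Pi\|_{\rm HS}\le Cm^2/D$. ∎

## 4. The characteristic function near $0$ and $\pi$

### 4.1 Local approximation

Fix an integer $d\ge\log T$, and put $\eta=e^{-d}$ and $p=d/(d-1)$. Call a function on $\mathsf H$ *$\mathcal T$-local* if it depends only on the orthogonal projection onto $V(\mathcal T)$. Expectations and $L^r$ norms of functions on $\mathsf H$ refer to the law of $\xi$. Let
$$
P_\rho g(x)=\mathbb Eg\big(\rho x+\sqrt{1-\rho^2}\,\xi'\big),\qquad 0\le\rho<1 .
$$

Put $J=\lceil T\rceil$, $t_j=jT/J$ and $I_j=[t_j,t_{j+1}]$. Let $Y_x^{[j]}$ be the Taylor polynomial of $Y_x$ at $t_j$ of order $d-1$. Let $\nu_j(x)$ be its number of distinct zeros in the interior of $I_j$, with $\nu_j(x)=0$ if the polynomial vanishes identically. Define
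$$
F_j(x)=\mathbb E\nu_j(x+\eta\xi'),\qquad F=\sum_{j=0}^{J-1}F_j,\qquad S_t(x)=\mathbb E\operatorname{sgn}Y_{x+\eta\xi'}(t).
$$
These functions belong to $C_b^\infty$, the class of bounded smooth functions with bounded derivatives of every order. The function $F_j$ is even, $\{t_j\}$-local and bounded by $d$. The function $S_t$ is odd, $\{t\}$-local and bounded by $1$.

**Lemma 6.**

(a) $\|F-Z\|_2+\|S_0S_T-(-1)^Z\|_2\le CTe^{-d/20}$.

(b) If $f$ is one of the functions $F_j,S_0,S_T$, then
$$
\|\nabla f\|_\infty\le de^d,\qquad \big\|P_\rho|\nabla f|\big\|_\infty\le Cd^2(1-\rho^2)^{-1/2}.
$$

*Proof.* (a) The Taylor series and (3) give $\mathbb E\|Y^{[j]}_{\xi+\eta\xi'}-Y\|_{C^1(I_j)}\le Ce^{-d}$. Apply Markov's inequality, (4) and Lemma 4(a) with $\delta=e^{-3d/4}$. They give
$$
\mathbb P\big(\nu_j(\xi+\eta\xi')\ne n(Y,I_j)\big)\le Ce^{-d/4}.
$$
Both counts have $L^4$ norm at most $Cd$. By Hölder's and Jensen's inequalities, $\|F_j-n(Y,I_j)\|_2\le Cde^{-d/16}$. Now sum over $j$. For the second term, adding $\eta\xi'$ changes the sign of $Y(t)$ with probability $O(\eta)$.

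(b) The first bound follows by differentiating the Gaussian kernel.

For the second, we claim that $\nu_j$ has total variation at most $Cd$ along every line. Along a line, the Taylor polynomials are $P+sQ$ with $s\in\mathbb R$, where $P$ and $Q$ have degree less than $d$. If $P$ and $Q$ are linearly dependent, the count is constant apart from at most one value of $s$.

Otherwise, cut $I_j$ at the zeros of $Q$ and of $P'Q-PQ'$. There are fewer than $3d$ cut points. On each resulting open interval, $-P/Q$ is continuous and strictly monotone. That interval therefore contributes to the count the indicator of an interval of values of $s$. Each cut point contributes the indicator of a point, the empty set or $\mathbb R$. This proves the claim.

By averaging, $F_j$ has variation at most $Cd$ along every line. The same bound clearly holds for $S_t$. For a unit vector $v$, integrating first in the direction $v$ gives
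$$
P_\rho|\partial_vf|\le Cd\,(1-\rho^2)^{-1/2}.
$$
Finally, $\nabla f$ lies in a fixed subspace of dimension at most $d$. Sum over an orthonormal basis of that subspace. ∎

The partition formula for cumulants and Hölder's inequality give
$$
|\kappa(X_1,\dots,X_m)|\le m^m\|X_1\|_2\prod_{i>1}\|X_i\|_{2m}.
$$
Replace the arguments one at a time, using Lemmas 4(b) and 6(a) and the bound $|F|\le 2Td$. For every $m\ge1$ this yields
$$
|\kappa_m(F)-\kappa_m|+\big|\kappa(S_0S_T,\underbrace{F,\dots,F}_{m-1})-\lambda_{m-1}\big|\le(CTm^2d)^me^{-d/20}. \tag{6}
$$

### 4.2 Iterating the covariance identity

For $f,g\in C_b^\infty$, put
$$
\Gamma_fg=\int_0^1\langle\nabla f,P_\rho\nabla g\rangle\,d\rho,\qquad \Gamma=\Gamma_F=\sum_j\Gamma_{F_j}.
$$
Then $\Gamma_fg\in C_b^\infty$. The standard Gaussian covariance identity reads $\mathbb E[fg]-\mathbb Ef\,\mathbb Eg=\mathbb E\Gamma_fg$. Applying it repeatedly with $f=e^{i\theta F}$ gives
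$$
\mathbb E[ge^{i\theta F}]=\sum_{j<m}(i\theta)^j\,\mathbb E[\Gamma^jg]\;\mathbb Ee^{i\theta F}+(i\theta)^m\,\mathbb E[(\Gamma^mg)e^{i\theta F}]. \tag{7}
$$
Divide by $\mathbb Ee^{i\theta F}$ near $\theta=0$ and compare Taylor coefficients. This shows that
$$
j!\,\mathbb E\Gamma^jg=\kappa(g,\underbrace{F,\dots,F}_{j}). \tag{8}
$$

The next lemma is the key estimate. Although $\nabla f$ can be exponentially large in $d$, the operator $\Gamma_f$ costs only a power of $d$.

**Lemma 7.** Let $g\in C_b^\infty$ be $\mathcal T$-local, with $|\mathcal T|\le k$. Let $f$ be one of $F_j,S_0,S_T$, and let $t$ be the corresponding point $t_j,0,T$. Then $\Gamma_fg$ is $(\mathcal T\cup\{t\})$-local, and
$$
\|\Gamma_fg\|_p\le Ck^2d^6\,\|g\|_p\sum_{s\in\mathcal T}\chi(t-s). \tag{9}
$$
Consequently, for all $m\ge0$,
$$
\|\Gamma^mg\|_p\le\big(C(k+m)^3d^7\big)^m\|g\|_p. \tag{10}
$$

*Proof.* The vector field $P_\rho\nabla g$ is $\mathcal T$-local and takes values in $V(\mathcal T)$. Similarly, $\nabla f$ is $\{t\}$-local and takes values in $V(\{t\})$. This proves locality. Lemma 5 gives
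$$
|\langle\nabla f,P_\rho\nabla g\rangle|\le Ck^2d^2\,|\nabla f|\,|P_\rho\nabla g|\sum_{s\in\mathcal T}\chi(t-s).
$$
Write $a=\sqrt{1-\rho^2}$. For a unit vector $v$, Gaussian integration by parts gives
$$
\langle v,P_\rho\nabla g(x)\rangle=a^{-1}\mathbb E\big[g(\rho x+a\xi')\langle v,\xi'\rangle\big].
$$
The exponent conjugate to $p$ is $d$, and $\|G\|_d\le\sqrt d$. Hence
$$
|P_\rho\nabla g|\le\sqrt d\,a^{-1}(P_\rho|g|^p)^{1/p}.
$$
By the symmetry of $P_\rho$ and Lemma 6(b),
$$
\mathbb E\big[|\nabla f|^p\,P_\rho|g|^p\big]=\mathbb E\big[|g|^p\,P_\rho|\nabla f|^p\big]\le(de^d)^{p-1}\,Cd^2a^{-1}\,\|g\|_p^p .
$$
Since $(de^d)^{(p-1)/p}=(de^d)^{1/d}\le C$, we obtain
$$
\big\||\nabla f|\,|P_\rho\nabla g|\big\|_p\le Cd^{5/2}(1-\rho^2)^{-1+1/(2d)}\|g\|_p .
$$
The integral of $(1-\rho^2)^{-1+1/(2d)}$ over $[0,1]$ is at most $2d$. Minkowski's inequality now proves (9).

The points $t_0,\dots,t_{J-1}$ are $\frac12$-separated on the circle, so
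$$
\sup_s\sum_j\chi(t_j-s)\le C\log T\le Cd. \tag{11}
$$
Expand $\Gamma^mg=\sum\Gamma_{F_{j_m}}\cdots\Gamma_{F_{j_1}}g$ and apply (9) to each operator. Summing over $j_m,\dots,j_1$ in that order, using (11), gives (10). ∎

**Proposition 8.** Fix $m\ge1$ and $A>0$, and allow constants to depend on them. For $|\theta|\le1$,
$$
\mathbb E[Ze^{i\theta Z}]=\sum_{j<m}\kappa_{j+1}\frac{(i\theta)^j}{j!}\,\mathbb Ee^{i\theta Z}+O\big(T(\log T)^C|\theta|^m+T^{-A}\big), \tag{12}
$$
$$
\mathbb E[(-1)^Ze^{i\theta Z}]=\sum_{j<m}\lambda_{j}\frac{(i\theta)^j}{j!}\,\mathbb Ee^{i\theta Z}+O\big((\log T)^C|\theta|^m+T^{-A}\big). \tag{13}
$$
On an arc, $|\lambda_j|\le CT^{-1}(\log T)^C$ for $j<m$.

*Proof.* Take $d=\lceil B\log T\rceil$ with $B=B(m,A)$ large. Apply (7), (8) and (10) to each $g=F_j$ and sum over $j$. Apply them also to $g=S_0S_T$. Lemma 6(a) and (6) let us replace $F$ by $Z$, and $S_0S_T$ by $(-1)^Z$, with error $O(T^{-A})$. This proves (12) and (13).

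For the last assertion, note that $\Gamma$ preserves oddness, because $F$ is even. If $g$ is odd, then $\mathbb Eg=0$, and the covariance identity gives
$$
\mathbb E[gS_Te^{i\theta F}]=\mathbb E[(\Gamma_{S_T}g)e^{i\theta F}]+i\theta\,\mathbb E[(\Gamma g)S_Te^{i\theta F}].
$$
Iterate this starting from $g=S_0$, apply (7) to each resulting term, and compare Taylor coefficients. We get
$$
\kappa(S_0S_T,\underbrace{F,\dots,F}_{j})=j!\sum_{a+b=j}\mathbb E\big[\Gamma^b\Gamma_{S_T}\Gamma^aS_0\big].
$$
By (9) and (10), the $(a,b)$ term has modulus at most
$$
Cd^C\sum_{s_1,\dots,s_a}\ \prod_{i=1}^{a+1}\ \sum_{0\le l<i}\chi(s_i-s_l),\qquad s_0=0,\quad s_{a+1}=T,
$$
where $s_1,\dots,s_a$ range over $t_0,\dots,t_{J-1}$.

Expanding the product gives a sum over $(a+1)!$ trees on $\{0,\dots,a+1\}$, with one factor $\chi$ for each edge. Since $|T|_*\ge cT$, some edge on the path from $0$ to $a+1$ has factor at most $C/T$. There are at most $a+1$ choices for that edge. Deleting it leaves two trees, rooted at the fixed points $0$ and $T$. Summing from the leaves, using (11), costs $(C\log T)^a$. Together with (6), this proves the bound on $\lambda_j$. ∎

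### 4.3 Proof of Theorem 3

Given $m$, take $d=\lceil Bm\log(mT)\rceil$ with $B$ a large absolute constant. The right side of (6) is then at most $1$. By (8) and (10),
$$
|\kappa_m(F)|\le(m-1)!\sum_j\|\Gamma^{m-1}F_j\|_p\le T(Cm^4d^7)^m .
$$
Since $d^7\le Cm^8(\log T)^7$ and $m^m\le e^mm!$, the cumulant bound follows.

By (1), $\sigma^2\ge cT$. Thus $|\kappa_m(W)|\le(m!)^{12}\Delta^{-(m-2)}$ for $m\ge3$, where $\Delta=cT^{1/2}(\log T)^{-21}$.

We apply the theorem of Rudzkis, Saulis and Statulevičius [DJS, Theorem 2.3]. For standardized variables $X$ satisfying $|\kappa_m(X)|\le(m!)^{1+\gamma}\Delta^{-(m-2)}$ for all $m\ge3$, it gives
$$
\frac{\mathbb P(X\ge x)}{1-\Phi(x)}\to1\quad\text{as }\Delta\to\infty,\qquad\text{uniformly for }0\le x=o\big(\Delta^{1/(3+6\gamma)}\big).
$$
Take $X=\pm W$ and $\gamma=11$, and note that $T^{1/140}=o(\Delta^{1/69})$. ∎

## 5. The remaining frequencies

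**Proposition 9.** Uniformly in $\theta\in\mathbb R$,
$$
|\mathbb Ee^{i\theta Z}|\le\exp(-cT^{9/10}\sin^2\theta)+O(T^{-\infty}).
$$

*Proof.* Put $M=\lceil T^{129/130}\rceil$ and $b=T/(2M)\asymp T^{1/130}$. Divide $[0,T]$ into the blocks $B_j=[s_j-b,s_j+b]$, where $s_j=(2j-1)b$ and $1\le j\le M$.

*Step 1: one localized coordinate for each block.* Fix an even, smooth, nonzero function $w\ge0$ supported in $\{\frac12<|\omega|<1\}$. The vectors $n\mapsto w(n/N)e_{s_j}(n)$ lie in $\mathsf H$ and have norm $\asymp1$. For any fixed $\tilde w\in C_c^\infty$, Poisson summation gives
$$
N^{-1}\sum_n\tilde w(n/N)e^{int/N}=O_A(\chi(t)^A)\qquad\text{for every }A.
$$
After normalization, our vectors therefore have Gram matrix $I+O(T^{-\infty})$. Orthonormalize them using the inverse square root of this matrix, which changes each vector by $O(T^{-\infty})$.

We obtain orthonormal $u_1,\dots,u_M\in\mathsf H$ with $u_j(n)=0$ for $|n|\le N/2$. For a constant $c_0\in(0,1]$, the functions $v_j=Y_{u_j}$ satisfy
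$$
v_j(s_j)\ge c_0,\qquad \|v_j\|_{C^2(\mathbb R)}\le1,\qquad \|v_j\|_{C^1(B_i)}=O(T^{-\infty})\quad(i\ne j). \tag{14}
$$

*Step 2: reflections.* Put $\zeta_j=\langle\xi,u_j\rangle$ and
$$
\Delta_j(x)=n\big(Y_x-2\langle x,u_j\rangle v_j,\,B_j\big)-n(Y_x,B_j).
$$
For each $\varepsilon\in\{0,1\}^M$, the process $Y^\varepsilon=Y-2\sum_j\varepsilon_j\zeta_jv_j$ has the law of $Y$.

Fix $A$. By Lemma 4(a), outside an event of probability $O_A(T^{1-A/3})$ the following holds for every $j$: both $Y$ and $Y-2\zeta_jv_j$ are $T^{-A}$-stable on $B_j$, and $|\zeta_j|\le T$. Then (4) and (14) give, for every $\varepsilon$,
$$
n(Y^\varepsilon,[0,T])=Z+\sum_j\varepsilon_j\Delta_j(\xi).
$$
Average over $\varepsilon$ and put $\mathcal M=\#\{j:|\Delta_j(\xi)|=2\}$. Since $A$ is arbitrary,
$$
|\mathbb Ee^{i\theta Z}|\le\mathbb E\prod_j\Big|\cos\frac{\theta\Delta_j(\xi)}2\Big|+O(T^{-\infty})\le\mathbb E|\cos\theta|^{\mathcal M}+O(T^{-\infty}).
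$$
It remains to show that $\mathcal M\ge cT^{9/10}$ with probability $1-O(T^{-\infty})$.

*Step 3: creating exactly two zeros.* Put $\delta=b^{-4}$ and $c_1=c_0/64$. We construct sets $\Omega_j\subset\mathsf H$, each of Gaussian measure at least $\pi_0:=c\delta^3$, such that $|\Delta_j(\xi+x)|=2$ whenever $\xi\in\Omega_j$ and
$$
\|Y_x\|_{C^2(B_j)}\le c_1\delta,\qquad|\langle x,u_j\rangle|\le c_1\delta. \tag{15}
$$

Write $s=s_j$ and $L=\operatorname{span}(u_j,e_s,e_s')$. Decompose $\xi=\xi_0+\zeta_ju_j+\xi_1$ into independent parts, with $\xi_0\in L^\perp$ and $\xi_1\in L\cap u_j^\perp$. The last space has dimension at most two. The process $R=Y_{\xi_0}$ satisfies $R(s)=R'(s)=0$ and $\operatorname{Var}R^{(k)}\le1$ for all $k$. We claim that
$$
\operatorname{Var}R(s+\tau)=\operatorname{dist}(e_{s+\tau},L)^2\ge c\min(1,|\tau|)^4\qquad(|\tau|\le b). \tag{16}
$$

To see this, take $y\in e_{s+\tau}+L$. For $1\le n\le N/2$, the sequence $y(n)\overline{e_s(n)}$ equals $e^{in\tau/N}$ plus an affine function of $n$. Its second difference with step $k=\lfloor N/(8\max(1,|\tau|))\rfloor$ has modulus
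$$
|e^{ik\tau/N}-1|^2\ge c\min(1,|\tau|)^2
$$
at every $1\le n\le N/4$. Squaring and summing over these $n$ proves (16).

Letting $\tau\to0$ in (16) gives $\operatorname{Var}R''(s)\ge c$. Apply also the Sobolev inequality to $R'''$. We find constants $a,\tau_0\in(0,1)$ such that, with probability at least $\frac34$,

(i) $|R''|\ge a$ on $B^0=[s-\tau_0,s+\tau_0]$.

By (16) and Lemma 4(a), with probability $1-O(b^{-1/3})$,

(ii) $R$ is $\delta$-stable on $[s-b,s-\tau_0]$ and on $[s+\tau_0,s+b]$.

Define $\Omega_j$ by (i), (ii) and the conditions $\delta/8\le\zeta_j\le\delta/4$ and $|\xi_1|\le c_1\delta$. By independence, its measure is at least $c\delta^3$.

Now let $\xi\in\Omega_j$ and assume (15). The two functions compared in $\Delta_j(\xi+x)$ have the form
$$
f_\pm=R\pm\zeta_jv_j+g_\pm,\qquad\|g_\pm\|_{C^2(B_j)}\le4c_1\delta=c_0\delta/16 .
$$
Thus $\|f_\pm-R\|_{C^2(B_j)}<\delta$ and $\pm f_\pm(s)\ge c_0\delta/16$. By (ii), $f_+$ and $f_-$ have equally many zeros in $B_j\setminus B^0$, and both have the sign of $R$ at $s\pm\tau_0$.

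Suppose $R''\ge a$ on $B^0$. Then $f_\pm''\ge a/2$ there, and both functions are positive at the endpoints of $B^0$. Hence $f_-$ has exactly two zeros in $B^0$. The function $f_+$ has none there, because for large $T$
$$
f_+(s+\tau)\ge\frac{c_0\delta}{16}-\delta|\tau|+\frac{a\tau^2}4\ge\frac{c_0\delta}{16}-\frac{\delta^2}a>0 .
$$
If $R''\le-a$, the roles of $f_+$ and $f_-$ are exchanged. In both cases $|\Delta_j(\xi+x)|=2$.

*Step 4: concentration.* Let $\mathcal A\subset\mathsf H$ be the set of points lying in at least $\pi_0M/2$ of the sets $\Omega_j$. The number of these sets containing $\xi$ is at most $M$ and has mean at least $\pi_0M$. Hence $\mathbb P(\xi\in\mathcal A)\ge\pi_0/2$. Gaussian concentration [Ma] gives
$$
\mathbb P\big(\operatorname{dist}(\xi,\mathcal A)\ge r\big)\le e^{-r^2/4}\big/\,\mathbb P(\xi\in\mathcal A).
$$
By (3) and the Sobolev and Bessel inequalities,
$$
\sum_j\big(\|Y_x\|_{C^2(B_j)}^2+\langle x,u_j\rangle^2\big)\le C|x|^2 .
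$$
So if $|x|<r$, condition (15) fails for at most $Cr^2/\delta^2$ indices $j$.

Choose $r^2=c\delta^2\pi_0M\asymp T^{109/130}$, with $c$ small. Then $\operatorname{dist}(\xi,\mathcal A)<r$ with probability $1-O(T^{-\infty})$. On this event, Step 3 gives
$$
\mathcal M\ge\pi_0M/4\asymp Tb^{-13}\asymp T^{9/10}. \qquad\blacksquare
$$

## 6. Proofs of Theorems 2 and 1

### Proof of Theorem 2

Constants in this proof may depend on $r$ and $s$. On the circle, $\lambda_0=1$ and $\lambda_j=0$ for $j\ge1$, so $q_j=p_j$. On an arc, the bound on $\lambda_j$ is part of Proposition 8. In both settings each $\lambda_j$ is bounded.

*Small frequencies.* Let $\phi(\theta)=\mathbb Ee^{i\theta(Z-\mu)}$, $\theta_0=T^{-2/5}$ and $A=r+2$. Choose $m\ge r+2$ so large that the errors in (12) and (13) are $O(T^{-A})$ for $|\theta|\le\theta_0$. Put
$$
K(\theta)=\sum_{j=2}^m\frac{\kappa_j(i\theta)^j}{j!}.
$$
Then (12) says that $\phi'=K'\phi+O(T^{-A})$ in this range.

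By (1), $\operatorname{Re}K'(\theta)=-\sigma^2\theta+O(T|\theta|^3)$. Hence $\operatorname{Re}K$ decreases with $|\theta|$ on $[-\theta_0,\theta_0]$. Variation of constants gives
$$
\phi(\theta)=e^{K(\theta)}+\int_0^\theta e^{K(\theta)-K(t)}\,O(T^{-A})\,dt=e^{K(\theta)}+O(T^{-A}). \tag{17}
$$

*Fourier inversion.* We have
$$
\mathbb P(Z=k)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-ik\theta}\Big(\mathbb Ee^{i\theta Z}+(-1)^k\,\mathbb E[(-1)^Ze^{i\theta Z}]\Big)d\theta .
$$
By Proposition 9, applied at $\theta$ and at $\theta+\pi$, the range $|\theta|\ge\theta_0$ contributes $O(T^{-\infty})$. In the remaining range, use (13) and (17) and substitute $u=\sigma\theta$. This gives
$$
\sigma\mathbb P(Z=k)=\frac1{2\pi}\int_{|u|\le\sigma\theta_0}e^{-iux_k-u^2/2}\,\Xi(u,1/\sigma)\,du+O(T^{1/2-A}),
$$
where
$$
\Xi(u,z)=\exp\Big(\sum_{j=1}^{m-2}\frac{\kappa_{j+2}(iu)^{j+2}z^j}{(j+2)!\,\sigma^2}\Big)\Big(1+(-1)^k\sum_{j<m}\frac{\lambda_j(iuz)^j}{j!}\Big).
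$$

By (1), $|\Xi(u,z)|\le C$ on the complex disc $|z|\le(1+|u|)^{-3}$. Since $|u|\le CT^{1/10}$, the point $1/\sigma$ lies in the concentric disc of half that radius. Cauchy's estimate gives
$$
\Xi(u,1/\sigma)=\sum_{j=0}^r\frac{p_j(iu)+(-1)^kq_j(iu)}{\sigma^j}+O\Big(\frac{(1+|u|)^{3r+3}}{\sigma^{r+1}}\Big).
$$
Extend the integral of the main term to $\mathbb R$, at a cost of $O(T^{-\infty})$, and use
$$
\frac1{2\pi}\int_{\mathbb R}e^{-iux-u^2/2}(iu)^n\,du=H_n(x)\varphi(x).
$$
This proves the theorem for $s=0$ and every $r$.

*Weights.* For $|x_k|\le T$, apply the unweighted result with $r+2s$ in place of $r$. The additional terms are $O(\sigma^{-r-1})$ even after multiplication by the weight, because of the factor $\varphi(x_k)$.

For $|x_k|>T$, Lemma 4(b) gives, for every $a\ge1$,
$$
\mathbb P(Z=k)\le C_a\big(\sqrt T/|x_k|\big)^a\le C_a|x_k|^{-a/2}.
$$
So in this range both the probability and the expansion are negligible.

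*The case $N=\infty$.* Fix $T$ and let $N\to\infty$. The covariances converge and (3) gives tightness, so $Y$ converges in law in $C^1[0,T]$ to the sinc process. By Lemma 4(a) and (4), the zero count is almost surely continuous at the limit process. Thus $Z$ converges in law, and by Lemma 4(b) all its moments converge.

It follows that $\mathbb P(Z=k)$, $\kappa_j$ and $\lambda_j$ converge. Our bounds are uniform in $N$. Hence Theorem 2 and the cumulant bound of Theorem 3 pass to the limit, and the tail statement follows as before. ∎

### Proof of Theorem 1

Put $\beta_T=\kappa_3/(6\sigma^2)$, which tends to $\beta$ by (1). Put $\epsilon_T=T^{-1}(\log T)^C$ and
$$
\Psi(x)=\Phi(x)+\frac{\beta_T}\sigma(1-x^2)\varphi(x),\qquad\text{so that}\qquad\Psi'=\varphi\Big(1+\frac{\beta_T}\sigma H_3\Big).
$$
By (2) and the midpoint rule, for $k\in h\mathbb Z$,
$$
\mathbb P(Z=k)=\Psi\Big(x_k+\frac h{2\sigma}\Big)-\Psi\Big(x_k-\frac h{2\sigma}\Big)+O\Big(\frac{\epsilon_T}{\sigma(1+|x_k|)^{4}}\Big).
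$$
For $x\in[x_k,x_{k+h})$, define the sawtooth function $\omega(x)\in(-\frac12,\frac12]$ by
$$
x_k+\frac h{2\sigma}=x+\frac h\sigma\,\omega(x).
$$
Sum the estimate for $\mathbb P(Z=k)$ over the left tail if $x\le0$, and over the right tail if $x>0$. This gives $\mathbb P(W\le x)=\Psi(x+h\omega(x)/\sigma)+O(\epsilon_T(1+|x|)^{-3})$. Taylor's formula then yields
$$
\sigma\big(\mathbb P(W\le x)-\Phi(x)\big)=\varphi(x)\big[h\,\omega(x)+\beta_T(1-x^2)\big]+O\Big(\frac{\sigma\epsilon_T}{(1+|x|)^{3}}\Big). \tag{18}
$$
The error tends to zero in both $L^1(\mathbb R)$ and $L^\infty(\mathbb R)$.

On each lattice cell, whose length $h/\sigma$ tends to zero, $\omega$ runs linearly through $(-\frac12,\frac12]$. The Wasserstein distance is the $L^1$ distance between the distribution functions. Averaging (18) cell by cell therefore gives
$$
\sigma\,d_{\rm W}(W,G)\to\int_{\mathbb R}\varphi(x)\,\mathbb E|hU+\beta(1-x^2)|\,dx .
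$$
This limit is at least $h/4$, since $\mathbb E|hU+y|\ge h/4$ for every real $y$.

Taking the supremum of the absolute value in (18) gives
$$
\sigma\,d_{\rm K}(W,G)\to\sup_x\varphi(x)\Big(\frac h2+|\beta|\,|1-x^2|\Big)=\frac{h/2+|\beta|}{\sqrt{2\pi}},
$$
because both $\varphi(x)$ and $|1-x^2|\varphi(x)$ are largest at $x=0$. Finally, $\sigma^2/T\to\gamma_2$ by (1). ∎

## References

[AL] J.-M. Azaïs and J. R. León, *CLT for crossings of random trigonometric polynomials*, Electron. J. Probab. 18 (2013).

[DJS] H. Döring, S. Jansen and K. Schubert, *The method of cumulants for the normal approximation*, Probab. Surveys 19 (2022); arXiv:2102.01459.

[Er] T. Erdélyi, *Inequalities for exponential sums*, Sb. Math. 208 (2017), 433–464.

[Es] C.-G. Esseen, *A moment inequality with an application to the central limit theorem*, Skand. Aktuarietidskr. 39 (1956); *On mean central limit theorems*, Kungl. Tekn. Högsk. Handl. 121 (1958).

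[Ga] L. Gass, *Cumulants asymptotics for the zeros counting measure of real Gaussian processes*, Probab. Theory Related Fields 187 (2023). Theorem numbering follows arXiv:2112.08247.

[GW] A. Granville and I. Wigman, *The distribution of the zeros of random trigonometric polynomials*, Amer. J. Math. 133 (2011).

[HSW] A. Huang, Z. Su and X. Wang, *A quantitative CLT for the zeros of random trigonometric polynomials*, arXiv:2610.16986.

[Ma] B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).

[NP] I. Nourdin and G. Peccati, *Cumulants on the Wiener space*, J. Funct. Anal. 258 (2010).

[NS] F. Nazarov and M. Sodin, *On the number of nodal domains of random spherical harmonics*, Amer. J. Math. 131 (2009).

[NZ] H. H. Nguyen and O. Zeitouni, *Exponential concentration for the number of roots of random trigonometric polynomials*, arXiv:1912.12051.

[TY] C. Tudor and N. Yoshida, *High order asymptotic expansion for Wiener functionals*, arXiv:1909.09019.

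[WLL] Y. Wang, D. Lu and S.-H. Liu, *Berry–Esseen bounds for the number of real zeros of Gaussian Weyl polynomials*, arXiv:2609.12734.
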